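\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of global attraction for the 1D Dirac field\\
coupled to a nonlinear oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopylova and Komech proved that every finite energy solution of a
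one-dimensional Dirac equation with a polynomial point nonlinearity approaches
the set of two-frequency solitary waves in local energy seminorms. We give a
short self-contained proof of this theorem.

The solution is split once, by a convolution in time. The Duhamel formula and
the Plancherel identity show that the high-frequency part decays locally, and
the equation shows that the other part is locally compact. On omega-limit
trajectories, a parity decomposition and an elementary inequality give the
spectral inclusion to which the Titchmarsh theorem applies. The proof uses no
Fourier--Laplace transform, no quasimeasures, and no explicit formulas for the
resolvent or the solitary waves.
\end{abstract}

\section{Introduction}

This paper concerns the long-time behaviour of a Dirac field on the line which
interacts with an oscillator placed at the origin:
\begin{equation}\label{NL}
i\dot\psi(x,t)=D\psi(x,t)-D^{-1}\delta(x)F(\psi(0,t)),\qquad x,t\in\R .
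\end{equation}
The unknown $\psi=(\psi_1,\psi_2)$ takes values in $\C^2$, and
\[
D=\alpha\partial_x+m\beta,\qquad m>0,\qquad
\alpha=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The force $F(\zeta)=(F_1(\zeta_1),F_2(\zeta_2))$ commutes with phase rotations.
Solitary waves of this equation may carry two frequencies:
\begin{equation}\label{wave}
\psi(x,t)=\phi^{(1)}(x)e^{-i\omega_1t}+\phi^{(2)}(x)e^{-i\omega_2t}.
\end{equation}
The model was introduced by Kopylova and Komech \cite{KK20}. For nonlinear
polynomial forces with a confining potential, they proved that each solution of
finite energy approaches the set $\mathcal S$ of states of such waves,
\begin{equation}\label{attr}
\psi(\cdot,t)\longrightarrow\mathcal S,\qquad t\to\pm\infty,
\end{equation}
in the $H^1$ norm of every bounded interval. Our aim is a simpler proof of
\eqref{attr}, under the same hypotheses and in the same topology.

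\medskip
The oldest statements of the form \eqref{attr} are theorems on local energy
decay, where the limit is zero \cite{Str68,MS72}. Attraction to nonzero static
states was obtained for a string coupled to an oscillator in \cite{Kom95}. For
data near a solitary wave, the question belongs to the theory of asymptotic
stability; see for instance \cite{SW90,BS03}.

Attraction of all finite energy solutions to solitary waves was proved by
A.~I.~Komech and A.~A.~Komech, first for the Klein--Gordon field with one
oscillator \cite{KK07}, and then for several oscillators \cite{KK10a} and for
mean field interactions \cite{KK09,KK10b}. Kopylova treated point interactions
in three dimensions \cite{K17,K22}. The subject is surveyed in \cite{survey}.

The only earlier proof of \eqref{attr} for equation \eqref{NL} that we know is
the one in \cite{KK20}. It subtracts a free wave, computes the Fourier--Laplace
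transform of the remainder, and passes to real frequencies with the calculus of
quasimeasures from \cite{KK07}. It then separates a second dispersive wave,
derives a spectral representation of the omega-limit trajectories, and compares
the outcome with explicit formulas for the solitary waves.

\medskip
We keep the strategy of \cite{KK07,KK20}: the time spectrum of an omega-limit
trajectory is confined to $[-m,m]$, and a spectral inclusion together with the
Titchmarsh convolution theorem then shrinks it to isolated frequencies. The
spectral representations are replaced by three direct arguments.

\begin{enumerate}
\item We write $\psi=\rho*\psi+(\psi-\rho*\psi)$, where the convolution is in
time and $\rho$ is a smooth frequency cutoff around $[-m,m]$. Since $\psi$ is
bounded in $H^1$, so is its Duhamel integral. By the Plancherel identity, the
source driving $\psi-\rho*\psi$ is then square integrable in time, and this
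part decays locally. The orbit of $\rho*\psi$ is locally precompact by one line
of algebra.

\item The reflection $\phi(x)\mapsto\beta\phi(-x)$ splits \eqref{NL} into two
independent equations, each with a scalar force. This accounts for the two
frequencies in \eqref{wave}.

\item A field $\chi$ with a point source and with $\chi(0,t)\equiv0$ satisfies
$\|\chi'\|^2+m^2\|\chi\|^2\le\|\dot\chi\|^2$. This is impossible for a nonzero
field with frequencies in $[-m,m]$. The spectral inclusion follows, including
at the thresholds $\pm m$.
\end{enumerate}

Several ingredients have predecessors. Square integrability of the source at
high frequencies is a form of the nonlinear Kato theorem of \cite{KK07} and
\cite[Section 4]{KK20}; we obtain it by the Plancherel computation familiar
from Kato smoothing \cite{Kat66}. A smooth cutoff in the time frequency is used
in \cite{KK10a}, after a spectral representation has been constructed.
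Omega-limit trajectories are extracted directly from the solution in
\cite{KK09}, in a topology weaker than the local energy one. Tao \cite{Tao07}
derives asymptotic compactness for Schr\"odinger equations from the Duhamel
formula and frequency localization. The reflection is the usual parity symmetry
of the Dirac operator, and estimate \eqref{bern} below is a crude Bernstein
inequality. Beyond basic Fourier and functional analysis, the only result we
quote is the Titchmarsh theorem, which \cite{KK20} also quotes.

\medskip
Section~\ref{s-results} contains the hypotheses and the statements.
Section~\ref{s-split} introduces the splitting and proves the decay of the
dispersive component. Omega-limit trajectories are constructed in
Section~\ref{s-bound} and identified in Section~\ref{s-spectral}. Existence,
uniqueness and boundedness of solutions are proved in Appendix~\ref{s-wp}.

\section{Main results}\label{s-results}

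\subsection*{Model}

As in \cite{KK20}, the oscillator has the potential
$U(\zeta)=U_1(\zeta_1)+U_2(\zeta_2)$, where
\begin{equation}\label{U}
U_j(z)=\sum_{n=0}^{N_j}u_{n,j}|z|^{2n},\qquad
u_{n,j}\in\R,\quad u_{N_j,j}>0,\quad N_j\ge2,\qquad j=1,2 .
\end{equation}
The force is minus the gradient of $U$ in the real coordinates:
\begin{equation}\label{F}
F_j(z)=-\sum_{n=1}^{N_j}2n\,u_{n,j}|z|^{2n-2}z,\qquad z\in\C .
\end{equation}

The spaces $L^2$ and $H^s$ consist of $\C^2$-valued functions of $x\in\R$. We
write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar
product of $L^2$, a prime for $\partial_x$, and a dot for $\partial_t$. The
operator $D$ is self-adjoint and $D^2=-\partial_x^2+m^2$. Hence $D$ maps $H^s$
isomorphically onto $H^{s-1}$, and $D^{-1}\delta c\in L^2$ for $c\in\C^2$. We
use the norm and seminorms
\[
\|\phi\|_{H^1}^2=\|D\phi\|^2=\|\phi'\|^2+m^2\|\phi\|^2,\qquad
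\|\phi\|_R^2=\int_{-R}^R\big(|\phi'|^2+m^2|\phi|^2\big)\,dx .
\]
Distances between elements of $H^1$ are measured by
$\dist(\phi,\eta)=\sum_{R=1}^\infty2^{-R}\|\phi-\eta\|_R$. On bounded subsets
of $H^1$ this metric gives the topology of $H^1_{\rm loc}$.

\subsection*{Global well-posedness}

By a \emph{solution} we mean a function $\psi\in C(\R,H^1)$ satisfying
\eqref{NL} as a distribution. The equation then gives $\psi\in C^1(\R,L^2)$. A
solution is \emph{bounded} if $\psi\in C_b(\R,H^1)$, that is, if
$\sup_t\|\psi(t)\|_{H^1}<\infty$.

\begin{theorem}\label{t-wp}
Assume \eqref{U} and \eqref{F}. Each $\psi_0\in H^1$ is the value at $t=0$ of
exactly one solution of \eqref{NL}, and this solution is bounded.
\end{theorem}

This is known from \cite{KK20}. A short proof is included in
Appendix~\ref{s-wp}.

\subsection*{Solitary waves and the main theorem}

\begin{definition}
A \emph{solitary wave} is a solution of \eqref{NL} of the form \eqref{wave}
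with $\omega_1,\omega_2\in\R$ and $\phi^{(1)},\phi^{(2)}\in H^1$. The
\emph{solitary manifold} $\mathcal S$ consists of the states
$\phi^{(1)}+\phi^{(2)}$ of all solitary waves.
\end{definition}

\begin{theorem}[Main Theorem]\label{t-main}
Assume \eqref{U} and \eqref{F}. For every $\psi_0\in H^1$, the solution of
\eqref{NL} with $\psi|_{t=0}=\psi_0$ satisfies
\[
\lim_{t\to\pm\infty}\dist(\psi(t),\mathcal S)=0 .
\]
\end{theorem}

\section{Splitting of solutions}\label{s-split}

Everything in this section concerns the linear equation
\begin{equation}\label{L}
i\dot\psi=D\psi-D^{-1}\delta f(t),\qquad f\in C(\R,\C^2).
\end{equation}
A bounded solution of \eqref{NL} satisfies \eqref{L} with the bounded source
$f(t)=F(\psi(0,t))$. Our Fourier transforms in space and in time are
\[
\hat\phi(\xi)=\int e^{-i\xi x}\phi(x)\,dx,\qquad
\tilde h(\omega)=\int e^{i\omega t}h(t)\,dt .
\]

\subsection*{The Duhamel integral}

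For $h\in L^2(\R,\C^2)$ with compact support, set
\[
Kh=\int e^{iD\tau}\delta h(\tau)\,d\tau\in H^{-1}.
\]
If $\psi\in C(\R,L^2)$ solves \eqref{L}, then differentiation of
$e^{iDt}\psi(t)$ gives the Duhamel formula
\begin{equation}\label{duh}
e^{iDt}D\psi(t)-e^{iDs}D\psi(s)=iK(\one_{[s,t]}f),\qquad s\le t .
\end{equation}
The symbol $D(\xi)=i\xi\alpha+m\beta$ is a Hermitian matrix. Its eigenvalues
and spectral projections are
\[
\pm\lambda(\xi)=\pm\sqrt{\xi^2+m^2},\qquad
P_\pm(\xi)=\tfrac12\big(I\pm D(\xi)/\lambda(\xi)\big).
\]
For $a>m$, let $\Pi_a$ be the Fourier multiplier by the indicator of
$\{\xi:\lambda(\xi)>a\}$. It commutes with $D$.

\begin{lemma}\label{l-planch}
For each $a>m$ there is a constant $C_a$ such that, for all compactly supported
$h\in L^2(\R,\C^2)$,
\begin{equation}\label{planch}
C_a^{-1}\|\tilde h\|_{L^2(|\omega|>a)}\le\|\Pi_aKh\|
\le C_a\|\tilde h\|_{L^2(|\omega|>a)} .
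\end{equation}
\end{lemma}

\begin{proof}
We have $\widehat{Kh}(\xi)=\sum_\pm P_\pm(\xi)\tilde h(\pm\lambda(\xi))$, and
the two summands are orthogonal in $\C^2$. Add the contributions of $\xi$ and
$-\xi$ to the Plancherel integral, using
$P_\pm(\xi)+P_\pm(-\xi)=I\pm m\beta/\lambda(\xi)$. The substitution
$\omega=\pm\lambda(\xi)$, $\xi>0$, then gives
\[
2\pi\|\Pi_aKh\|^2=\int_{|\omega|>a}
\frac{|\omega+m|\,|\tilde h_1(\omega)|^2+|\omega-m|\,|\tilde h_2(\omega)|^2}
{\sqrt{\omega^2-m^2}}\,d\omega .
\]
On $|\omega|>a$ both weights lie between two positive constants.
\end{proof}

Use \eqref{planch} with $a=2m$, and bound the remaining frequencies by
$|\widehat{Kh}(\xi)|\le\|h\|_{L^1}$. This gives the short-time estimate
\begin{equation}\label{short}
\|K(\one_{[s,t]}f)\|\le C(t-s)^{1/2}\sup_{[s,t]}|f|,\qquad 0\le t-s\le1 .
\end{equation}
We also need two standard facts about free waves.

\begin{lemma}\label{l-free}
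For $\phi\in H^1$, $R>0$ and $a>m$,
\begin{equation}\label{free}
\|(1-\Pi_a)\phi\|_R\le R^{1/2}(a^2-m^2)^{1/4}\|\phi\|_{H^1},\qquad
\lim_{t\to\pm\infty}\|e^{-iDt}\phi\|_R=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $k=\sqrt{a^2-m^2}$. The Cauchy--Schwarz inequality on $|\xi|\le k$ gives
$\|(1-\Pi_a)\phi\|_{L^\infty}^2\le k\|\phi\|^2/\pi$. Applying this to $\phi$ and
$\phi'$ proves the first claim.

The group $e^{-iDt}$ is isometric on $H^1$, so by density it suffices to prove
the second claim for $\hat\phi\in C_0^\infty(\R\setminus\{0\})$. Then
$e^{-iDt}\phi$ and its $x$-derivative are sums of integrals
$\int e^{\mp i\lambda(\xi)t}e^{ix\xi}g(\xi)\,d\xi$ with
$g\in C_0^\infty(\R\setminus\{0\})$. Since $\lambda'\ne0$ on $\supp g$, an
integration by parts shows that these are $O(1/|t|)$ uniformly in $|x|\le R$.
\end{proof}

\subsection*{Dispersive component}

A \emph{filter} is a Schwartz function $\rho(t)$ with
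$\tilde\rho\in C_0^\infty(\R)$. It is a \emph{gap filter} if $\tilde\rho=1$ in
a neighbourhood of $[-m,m]$. If $\psi\in C_b(\R,H^1)$ solves \eqref{L} with
bounded $f$, then the time convolution $\rho*\psi$ solves \eqref{L} with source
$\rho*f$. All its time derivatives $\rho^{(k)}*\psi$ belong to $C_b(\R,H^1)$.
For a gap filter $\rho$ we define the bound and the dispersive component by
\[
\psi_b=\rho*\psi,\qquad\psi_d=\psi-\rho*\psi .
\]

\begin{proposition}\label{p-decay}
Let $\psi\in C_b(\R,H^1)$ solve \eqref{L} with bounded $f$. For every gap
filter and every $R>0$,
\[
\lim_{t\to\pm\infty}\|\psi_d(t)\|_R=0 .
\]
\end{proposition}

\begin{proof}
The function $\psi_d\in C_b(\R,H^1)$ solves \eqref{L} with source
$h=f-\rho*f$. We first show that $h\in L^2(\R,\C^2)$. Choose $b>m$ such that
$\tilde\rho=1$ on $[-b,b]$, and put $f_T=\one_{[-T,T]}f$. The Plancherel
identity, the lower bound in \eqref{planch}, and \eqref{duh} give
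\[
\|f_T-\rho*f_T\|_{L^2}\le C\|\tilde f_T\|_{L^2(|\omega|>b)}
\le CC_b\|Kf_T\|\le2CC_b\sup_t\|\psi(t)\|_{H^1},
\]
where $C$ depends only on $\rho$. As $T\to\infty$, the functions $f_T-\rho*f_T$
tend to $h$ pointwise. Hence $h\in L^2$ by Fatou's lemma.

Now take any $a>m$ and $t>T$. Applying $\Pi_a$ to the Duhamel formula for
$\psi_d$, we obtain
\[
\psi_d(t)=(1-\Pi_a)\psi_d(t)+e^{-iD(t-T)}\Pi_a\psi_d(T)
+iD^{-1}e^{-iDt}\Pi_aK(\one_{[T,t]}h).
\]
Lemma~\ref{l-free} controls the first two terms, and the upper bound in
\eqref{planch} controls the $H^1$ norm of the third. Thus
\[
\limsup_{t\to+\infty}\|\psi_d(t)\|_R\le
R^{1/2}(a^2-m^2)^{1/4}\sup_t\|\psi_d(t)\|_{H^1}
+\sqrt{2\pi}\,C_a\|h\|_{L^2(T,\infty)} .
\]
Let $T\to\infty$, and then let $a\downarrow m$. For $t\to-\infty$, use the
interval $[t,-T]$ in place of $[T,t]$.
\end{proof}

\section{Bound component}\label{s-bound}

\subsection*{Compactness}

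The equation for $\psi_b$ can be rearranged as
\begin{equation}\label{bound}
\psi_b(t)=iD^{-1}(\dot\rho*\psi)(t)+D^{-2}\delta\,(\rho*f)(t).
\end{equation}
The first term is bounded in $H^2$. The second stays in a bounded subset of the
two-dimensional space $D^{-2}\delta\,\C^2\subset H^1$. By Rellich's theorem,
\emph{the orbit $\{\psi_b(t):t\in\R\}$ is precompact in $H^1(-R,R)$ for every
$R>0$.}

The next lemma provides both the omega-limit trajectories and, in
Appendix~\ref{s-wp}, the solution itself.

\begin{lemma}\label{l-comp}
Let $G_l:\C^2\to L^2$ be linear maps converging to $D^{-1}\delta$. Let
$\psi^l$ be a bounded sequence in $C_b(\R,H^1)$ such that
\[
i\dot\psi^l=D\psi^l-G_lF(\psi^l(0,t)).
\]
Then a subsequence converges, locally uniformly in $(x,t)$, to a bounded
solution $\gamma$ of \eqref{NL}.
\end{lemma}

\begin{proof}
By the equation, $\dot\psi^l(t)$ is bounded in $L^2$ uniformly in $l$ and $t$.
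The inequalities
\[
|\phi(x)-\phi(y)|\le|x-y|^{1/2}\|\phi'\|,\qquad
\|\phi\|_{L^\infty}^2\le2\|\phi\|\,\|\phi'\|
\]
show that the $\psi^l$ are uniformly bounded and uniformly H\"older continuous
in $(x,t)$. The Arzel\`a--Ascoli theorem gives a locally uniform limit
$\gamma$, which satisfies \eqref{NL} as a distribution. By weak lower
semicontinuity of the norms, $\gamma(t)$ is bounded in $H^1$ and Lipschitz in
$L^2$. Finally, \eqref{duh} and \eqref{short} show that $e^{iDt}D\gamma(t)$ is
continuous in $L^2$. Hence $\gamma\in C_b(\R,H^1)$.
\end{proof}

\subsection*{Omega-limit trajectories}

For a bounded continuous function $q(t)$ with values in a Hilbert space, let
$\Spec q$ be the support of the tempered distribution $\tilde q$. Since
$\widetilde{\rho*q}=\tilde\rho\,\tilde q$, we have
$\Spec(\rho*q)\subset\supp\tilde\rho\cap\Spec q$. An open set $O$ is disjoint
from $\Spec q$ if and only if $\rho*q=0$ for all filters with
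$\supp\tilde\rho\subset O$. We shall also use the implication
\begin{equation}\label{point}
\Spec q\subset\{\omega\}\quad\Longrightarrow\quad q(t)=q(0)e^{-i\omega t}.
\end{equation}
Indeed, the scalar product of $e^{i\omega t}q(t)$ with any fixed vector is then
a bounded polynomial in $t$.

\begin{proposition}\label{p-limit}
Let $\psi$ be a bounded solution of \eqref{NL}, and let $s_l\to+\infty$ or
$s_l\to-\infty$. There is a bounded solution $\gamma$ of \eqref{NL} with
$\Spec\gamma\subset[-m,m]$ such that, along a subsequence,
\[
\|\psi(\cdot,s_l)-\gamma(\cdot,0)\|_R\to0\qquad\text{for all }R>0 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l-comp} with $G_l=D^{-1}\delta$, we may assume that
$\psi(x,s_l+t)$ converges locally uniformly to a bounded solution
$\gamma(x,t)$. For any gap filter, dominated convergence gives
\[
\psi_d(x,s_l+t)\to\gamma(x,t)-(\rho*\gamma)(x,t).
\]
This limit is zero by Proposition~\ref{p-decay}, so
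$\Spec\gamma\subset\supp\tilde\rho$. We can choose $\supp\tilde\rho$ inside any
neighbourhood of $[-m,m]$. Therefore $\Spec\gamma\subset[-m,m]$.

By \eqref{bound} and Proposition~\ref{p-decay}, the sequence
$\psi(s_l)=\psi_b(s_l)+\psi_d(s_l)$ is precompact in $H^1(-R,R)$. Its only
possible limit point is its pointwise limit $\gamma(\cdot,0)$.
\end{proof}

\section{Nonlinear spectral analysis}\label{s-spectral}

It remains to identify the limits $\gamma$.

\begin{proposition}\label{p-rigid}
Every bounded solution $\gamma$ of \eqref{NL} with $\Spec\gamma\subset[-m,m]$
is a solitary wave.
\end{proposition}

The proof has three steps.

\subsection*{Step 1. Parity}

Let $(\mathcal P\phi)(x)=\beta\phi(-x)$. This operator commutes with $D$
because $\alpha\beta=-\beta\alpha$. Put $E_1=\frac12(I+\mathcal P)$ and
$E_2=\frac12(I-\mathcal P)$. With $e_1,e_2$ the standard basis of $\C^2$,
\[
(E_j\phi)(0)=\phi_j(0)e_j,\qquad E_j(\delta c)=\delta c_je_j .
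\]
Hence $\gamma=\gamma^{(1)}+\gamma^{(2)}$, where $\gamma^{(j)}=E_j\gamma$
belongs to $C_b(\R,H^1)$, has spectrum in $[-m,m]$, and satisfies
\begin{equation}\label{sector}
i\dot\gamma^{(j)}=D\gamma^{(j)}-D^{-1}\delta F_j(p_j(t))e_j,\qquad
\gamma^{(j)}(0,t)=p_j(t)e_j,\qquad p_j(t):=\gamma_j(0,t).
\end{equation}

\subsection*{Step 2. Spectral inclusion}

\begin{lemma}\label{l-incl}
Let $v\in C_b(\R,H^1)$ solve \eqref{L} with bounded $f$, and suppose that
$\Spec v\subset[-m,m]$. Then, with $p(t)=v(0,t)$,
\[
\Spec f\subset\Spec v\subset\Spec p .
\]
\end{lemma}

\begin{proof}
If $\rho*v=0$, then $\rho*f=0$ by the equation. This is the first inclusion.

For the second, let $\rho$ be a filter with $\supp\tilde\rho$ disjoint from
$\Spec p$, and put $\chi=\rho*v$. Then $\chi(0,t)=0$ for all $t$. Take the
scalar product of the equation for $\chi$ with $D\chi$. The source drops out,
since $\langle D^{-1}\delta c,D\chi\rangle=c\cdot\overline{\chi(0,t)}=0$. Thus
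$\|D\chi\|^2=\langle i\dot\chi,D\chi\rangle$, and the Cauchy--Schwarz
inequality gives
\begin{equation}\label{key}
\|\chi'(t)\|^2+m^2\|\chi(t)\|^2\le\|\dot\chi(t)\|^2,\qquad t\in\R .
\end{equation}
The same inequality holds for each $\partial_t^k\chi=\rho^{(k)}*v$, because
$\rho^{(k)}$ is a filter with the same frequency support.

Suppose first that $\supp\tilde\rho\subset[-\sigma,\sigma]$ with $0<\sigma<m$.
Iterating \eqref{key}, we get for all $k\ge1$
\begin{equation}\label{bern}
m^k\|\chi(t)\|\le\|\partial_t^k\chi(t)\|\le C\|\rho^{(k)}\|_{L^1}
\le C'\|\omega^k\tilde\rho\|_{H^1(\R)}\le C''k\sigma^k ,
\end{equation}
with constants independent of $k$. The third inequality follows from the
Cauchy--Schwarz inequality with weight $1+t^2$ and the Plancherel identity.
Letting $k\to\infty$, we find $\chi=0$. Therefore
\[
\Spec v\subset\Spec p\cup\{-m,m\}.
\]

Now let $\omega\in\{-m,m\}$ lie outside $\Spec p$. Choose an open neighbourhood
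$O$ of $\omega$ disjoint from $\Spec p\cup\{-\omega\}$. If
$\supp\tilde\rho\subset O$, then $\Spec\chi\subset\{\omega\}$, so
$\chi(t)=\phi e^{-i\omega t}$ with $\phi\in H^1$ by \eqref{point}. Inequality
\eqref{key} becomes $\|\phi'\|^2\le0$. Thus $\phi=0$, and
$\omega\notin\Spec v$.
\end{proof}

Applied to \eqref{sector}, the lemma yields
\begin{equation}\label{incl}
\Spec F_j(p_j)\subset\Spec\gamma^{(j)}\subset\Spec p_j,\qquad j=1,2 .
\end{equation}

\subsection*{Step 3. Reduction to one frequency}

We use the Titchmarsh convolution theorem in the following form
(\cite{Tit26}, \cite[Theorem 4.3.3]{Hor90}): \emph{if $u$ and $w$ are nonzero
distributions on $\R$ with compact supports, then $u*w\ne0$ and}
\[
\max\supp(u*w)=\max\supp u+\max\supp w .
\]

Fix $j$. If $p_j=0$, then $\gamma^{(j)}=0$ by \eqref{incl}. Otherwise
$\Spec p_j$ is a nonempty compact subset of $\Spec\gamma\subset[-m,m]$. Let
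$\omega_-$ and $\omega_+$ be its least and greatest points, and put
$d=\omega_+-\omega_-$. The Fourier transform turns products into convolutions,
and $\Spec\overline{p_j}=-\Spec p_j$. So the Titchmarsh theorem gives
\[
\max\Spec\big(|p_j|^{2n-2}p_j\big)=n\omega_+-(n-1)\omega_-
=\omega_++(n-1)d,\qquad n\ge1 .
\]
If $d>0$, these numbers increase strictly with $n$. The highest frequency of
the leading term in \eqref{F} then cannot be cancelled by the other terms, and
\[
\max\Spec F_j(p_j)=\omega_++(N_j-1)d>\omega_+ .
\]
This contradicts \eqref{incl}. Hence $d=0$, and $\Spec p_j$ is a single point
$\omega_j$. By \eqref{incl} and \eqref{point},
$\gamma^{(j)}(t)=\phi^{(j)}e^{-i\omega_jt}$ with $\phi^{(j)}\in H^1$. The sum
$\gamma=\gamma^{(1)}+\gamma^{(2)}$ therefore has the form \eqref{wave}, which
proves Proposition~\ref{p-rigid}.\qed

\subsection*{Conclusion of the proof of Theorem~\ref{t-main}}

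The solution $\psi$ is bounded by Theorem~\ref{t-wp}. Let $s_l\to+\infty$ or
$s_l\to-\infty$. By Propositions~\ref{p-limit} and~\ref{p-rigid}, a subsequence
of $\psi(s_l)$ converges in $H^1_{\rm loc}$ to a point
$\gamma(\cdot,0)\in\mathcal S$. Since $\psi$ is bounded in $H^1$, we have
$\dist(\psi(s_l),\mathcal S)\to0$ along this subsequence. The sequence $s_l$
was arbitrary, and the theorem follows.\qed

\begin{remark}
The frequency of a nonzero summand $\gamma^{(j)}$ lies strictly inside the gap.
Indeed, by \eqref{sector} the function $w=D\phi^{(j)}\in L^2$ satisfies
$Dw=\omega_jw$ for $x\ne0$. Hence $w''=(m^2-\omega_j^2)w$ on both half-lines,
which forces $w=0$ if $|\omega_j|\ge m$.
\end{remark}

\appendix
\section{Global well-posedness}\label{s-wp}

We prove Theorem~\ref{t-wp}. The argument uses only \eqref{duh}, \eqref{short}
and Lemma~\ref{l-comp}, none of which depends on that theorem.

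\subsection*{Existence and boundedness}

For an integer $l>m$ put $Q_l=1-\Pi_l$ and $G_l=Q_lD^{-1}\delta$. Then
$G_l\to D^{-1}\delta$ as maps $\C^2\to L^2$. On the Hilbert space
$Q_lL^2\subset H^1$, both $D$ and evaluation at $x=0$ are bounded. Thus
\[
i\dot\psi^l=D\psi^l-G_lF(\psi^l(0,t)),\qquad\psi^l|_{t=0}=Q_l\psi_0,
\]
is an ordinary differential equation in this space, with a right-hand side that
is Lipschitz on bounded sets. Take the real part of its scalar product with
$D\dot\psi^l$. Since $\langle i\dot\psi^l,D\dot\psi^l\rangle$ is purely
imaginary, \eqref{U} and \eqref{F} give
\[
\frac12\frac{d}{dt}\|D\psi^l\|^2
=\Re\Big(F(\psi^l(0,t))\cdot\overline{\dot\psi^l(0,t)}\Big)
=-\frac{d}{dt}U(\psi^l(0,t)).
\]
The potential $U$ is bounded below, and $Q_l\psi_0\to\psi_0$ in $H^1$. Hence the
$\psi^l$ exist for all time and are bounded in $H^1$ uniformly in $l$ and $t$.
Lemma~\ref{l-comp} now yields a bounded solution of \eqref{NL} with initial
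value $\psi_0$.

\subsection*{Uniqueness}

Let $\psi$ and $\eta$ be solutions with $\psi(s)=\eta(s)$, and let
$J=[s-\tau,s+\tau]$ with $0<\tau\le1$. By \eqref{duh}, \eqref{short} and the
local Lipschitz continuity of $F$,
\[
\sup_J\|\psi-\eta\|_{H^1}
\le C\tau^{1/2}\sup_{t\in J}|F(\psi(0,t))-F(\eta(0,t))|
\le C'\tau^{1/2}\sup_J\|\psi-\eta\|_{H^1},
\]
with $C'$ independent of $\tau$. So $\psi=\eta$ on $J$ when $\tau$ is small. The
set of times at which $\psi$ and $\eta$ agree is therefore open as well as
closed, and it equals $\R$.\qed

\end{document}
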